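\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\bV}{\mathbf V}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bq}{\mathbf q}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Generalized radii and Dar's inequality for measures]
{Two generalized radii, and Dar's inequality for every log-concave measure}
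\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove one inequality that contains Dar's inequality, the
log-Brunn--Minkowski inequality and the dimensional Brunn--Minkowski
inequality, in all dimensions and for all log-concave measures. To two
centered convex bodies it attaches two radii. These radii record the
measures of the bodies and of their intersection, and they bound from below
the measures of all $L_p$-combinations with $0<p\le1$ at once. In
particular, Dar's inequality holds for every log-concave measure on $\R^n$,
with the same exponent $1/n$ as for volume.
\end{abstract}

\maketitle

\section{Introduction}

Dar \cite{Dar} conjectured that any two convex bodies $K,L\subset\R^n$
satisfy
\begin{equation}\label{dar}
 |K+L|^{\frac1n}\ge M^{\frac1n}+\Big(\frac{|K||L|}{M}\Big)^{\frac1n},
 \qquad M=\max_{x\in\R^n}|K\cap(x+L)|.
\end{equation}

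For a positive continuous function $f$ on $S^{n-1}$, let
$[f]=\{x: x\cdot v\le f(v)\ \forall v\in S^{n-1}\}$ be its Wulff shape. If
$K$ and $L$ have the origin in their interiors and $0\le\lambda\le1$, put
\[
 \lambda\cdot K+_p(1-\lambda)\cdot L
 =\big[(\lambda h_K^p+(1-\lambda)h_L^p)^{1/p}\big],\qquad 0<p\le1,
\]
and use $h_K^\lambda h_L^{1-\lambda}$ when $p=0$. B\"or\"oczky, Lutwak, Yang
and Zhang \cite{BLYZ} conjectured the log-Brunn--Minkowski inequality
(Log-BM) for origin-symmetric bodies,
\begin{equation}\label{lbm}
 |\lambda\cdot K+_0(1-\lambda)\cdot L|\ge|K|^\lambda|L|^{1-\lambda}.
\end{equation}

A third inequality concerns an even log-concave measure $\mu$ and
origin-symmetric $K,L$:
\begin{equation}\label{gz}
 \mu(\lambda K+(1-\lambda)L)^{\frac1n}
 \ge\lambda\mu(K)^{\frac1n}+(1-\lambda)\mu(L)^{\frac1n}.
\end{equation}
For the Gaussian measure, this dimensional Brunn--Minkowski inequality goes
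back to Gardner and Zvavitch \cite{GZ} and was proved in \cite{EM}. In
general it follows from \eqref{lbm}, by \cite{Sar,LMNZ}.

In the plane, \eqref{lbm} was proved in \cite{BLYZ} and \eqref{dar} in
\cite{XL}. Xi \cite{Xi} then derived both from one $L_p$-inequality, based
on the relative inradius and outradius, and suggested looking for
\emph{generalized radii} that would do the same work in higher dimensions.
Since then \eqref{lbm} has been proved in every dimension in \cite{OAI}, and
extended to bodies with centroid at the origin by Liu, Sun and Xiong
\cite{LSX}. Most recently, Liu, Lu, Sun and Yang \cite{LLSY} proved
\eqref{dar} in every dimension.

In this note we show that generalized radii exist in every dimension, that
two are enough if their multiplicities are allowed to be real, and that
they exist for every log-concave measure.

By a \emph{log-concave measure} we mean $d\mu=e^{-U}dx$, where
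$U:\R^n\to(-\infty,\infty]$ is convex and lower semicontinuous. The total
mass may be infinite. A convex body $K$ is \emph{$\mu$-centered} if
\[
 \mu(K)>0\qquad\text{and}\qquad\int_Kx\,d\mu(x)=0.
\]
The origin is then an interior point of $K\cap\{U<\infty\}$. If $\mu\ne0$ is
even, every origin-symmetric convex body is $\mu$-centered.

\begin{theorem}\label{main}
Let $\mu$ be a log-concave measure on $\R^n$, and let $K,L$ be
$\mu$-centered convex bodies. There are radii $0<t_1\le1\le t_2$ and a real
number $k\in[0,n]$ such that
\begin{equation}\label{radii}
 \mu(K\cap L)=t_1^k\,\mu(L),\qquad \mu(K)=t_1^k\,t_2^{n-k}\,\mu(L),
\end{equation}
and, for all $\lambda\in[0,1]$ and all $p\in(0,1]$,
\begin{equation}\label{box}
 \mu\big(\lambda\cdot K+_p(1-\lambda)\cdot L\big)\ge
 (\lambda t_1^p+1-\lambda)^{\frac kp}\,
 (\lambda t_2^p+1-\lambda)^{\frac{n-k}p}\,\mu(L).
\end{equation}
\end{theorem}

When $k$ is an integer, the factors in \eqref{radii} and \eqref{box} are
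those given by the volumes of the boxes $[-t_1,t_1]^k\times[-t_2,t_2]^{n-k}$
and $[-1,1]^n$. Eliminating the radii gives the following.

\begin{corollary}\label{cor}
Let $\mu,K,L$ be as in Theorem \ref{main}. For every $p\in(0,1]$,
\begin{equation}\label{Lp}
 \mu\Big(\frac12\cdot K+_p\frac12\cdot L\Big)^{\frac pn}\ge
 \frac12\,\mu(K\cap L)^{\frac pn}
 +\frac12\Big(\frac{\mu(K)\mu(L)}{\mu(K\cap L)}\Big)^{\frac pn}.
\end{equation}
For volume, equality holds for the above boxes whenever $t_1t_2=1$.

In particular,
\begin{itemize}
\item for $p=1$, \eqref{Lp} is Dar's inequality for the measure $\mu$; it
 implies \eqref{dar} when $\mu$ is volume, and it strengthens the case
 $\lambda=\frac12$ of \eqref{gz} in general;
\item as $p\to0$, \eqref{Lp} becomes the Log-BM for $\mu$, with
 $\lambda=\frac12$;
\item if $\mu(K)=\mu(L)$ and
 $\mu(\frac12\cdot K+_p\frac12\cdot L)\le(1+\varepsilon)\mu(K)$, then
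 \begin{equation}\label{stab}
  \mu(K\triangle L)\le\sqrt{8n\varepsilon/p}\;\mu(K).
 \end{equation}
 For even $n$, the constant $\sqrt{8n/p}$ cannot be lowered.
\end{itemize}
\end{corollary}

For volume and $p=1$, \eqref{Lp} is \cite[Theorem 1.1]{LLSY}. The usual
passage from volume to a measure does not give the general case. It
approximates $\mu$ by marginals of convex bodies in $\R^{n+d}$, so the
exponent becomes $1/(n+d)$, and the intersection term disappears as
$d\to\infty$. To our knowledge, \eqref{Lp} is new for general $\mu$, and
Theorem \ref{main} is new even for volume.

The proof uses two recent results. The case $p=1$ rests on a matrix estimate
from \cite{LLSY}, and the passage to $p<1$ uses the form of the Log-BM
obtained in \cite{LSX}. Thus we do not give a new proof of \eqref{lbm}.
Section 2 proves the key inequality in four steps, by a minimum principle in
finitely many parameters. Section 3 constructs the radii and ends with a
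stronger statement that we have not been able to prove.

\section{The key inequality}

Let $\mu,K,L$ be as in Theorem \ref{main}, and write
$M_\lambda=\lambda K+(1-\lambda)L$. Following \cite{LSX,LLSY}, for a convex
body $D$ with the origin in its interior we put
\[
 \Psi(D)=\min_{\xi\in\R^n}\int_De^{\xi\cdot x}\,d\mu(x).
\]
Then $\Psi(D)\le\mu(D)$. By Jensen's inequality, equality holds if $D$ is
$\mu$-centered.

Fix $\lambda_1,\dots,\lambda_J\in(0,1)$ and positive weights
$w_1,\dots,w_J$ with sum $1$. Put
\begin{equation}\label{psi}
 \bar\lambda=\sum_{j=1}^Jw_j\lambda_j,\qquad
 \psi(u)=\sum_{j=1}^Jw_j\log(\lambda_je^u+1-\lambda_j).
\end{equation}
The derivative $\psi'$ increases from $0$ to $1$, and
$\psi'(0)=\bar\lambda$. The Legendre transform
$\psi^*(s)=\sup_u(su-\psi(u))$ is finite and continuous on $[0,1]$. For
$0\le s_1\le\bar\lambda\le s_2\le1$, put
\[
 w_0=s_2-s_1,\qquad c=-\max\{\psi^*(s_1),\psi^*(s_2)\},
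\]
so that
\begin{equation}\label{oned}
 \psi(u)\ge c+\max\{s_1u,s_2u\},\qquad u\in\R.
\end{equation}

\begin{proposition}\label{key}
With this notation,
\[
 \sum_{j=1}^Jw_j\log\Psi(M_{\lambda_j})+w_0\log\mu(K\cap L)
 \ge nc+s_2\log\mu(K)+(1-s_1)\log\mu(L).
\]
\end{proposition}

By continuity, we may and do assume that $0<s_1<\bar\lambda<s_2<1$.

For a real symmetric matrix $H$ and $v\in\mathbb C^n$, write $H[v]=v^*Hv$.
Call a function on $\R^n$ \emph{regular} if it is smooth and convex and its
Hessian is bounded. For a regular and uniformly convex $V$, let
\[
 \cP(V)=\min_{\xi\in\R^n}\log\int_{\R^n}e^{\xi\cdot z-V(z)}\,dz.
\]
The minimizing $\xi$ is unique, and the probability density proportional to
$e^{\xi\cdot z-V(z)}$ has mean zero. A random vector with this density will
be called the \emph{centered vector} of $V$. The functional $\cP$ is
decreasing and does not change when a linear function is added to $V$. For a
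constant $a$, an invertible matrix $G$ and a positive definite matrix $Q$,
\[
 \cP(V+a)=\cP(V)-a,\quad \cP(V\circ G)=\cP(V)-\log|\det G|,\quad
 \cP(\tfrac12Q[\cdot])=\tfrac n2\log2\pi-\tfrac12\log\det Q.
\]

We need the following estimate \cite[Theorem 3.1]{LLSY}. \emph{Let $A,B$ be
regular, and let $X$ have density proportional to $e^{-A-B}$. If $X$ has
mean zero and identity covariance, then the matrix
$S=2\,\E[\nabla A(X)X^T]-I$ satisfies}
\begin{equation}\label{matrix}
 \big\|\tfrac12(S+S^T)\big\|_{\mathrm{HS}}^2\le n.
\end{equation}

\begin{lemma}\label{var}
Let $A,B$ be regular with $A+B$ uniformly convex. Let $Z$ be the centered
vector of $A+B$, let $\Sigma$ be its covariance matrix, and let
$N=\E[Z\,\nabla A(Z)^T]$.
\begin{enumerate}
\item[(a)] For every symmetric $H$, we have
 $\frac d{dt}\big|_{0}\cP(A+B+\frac t2H[\cdot])=-\frac12\tr(H\Sigma)$.
\item[(b)] For $a,b\in\R^n$,
 \[
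  \frac{d^2}{dt^2}\Big|_{0}\cP\big(A(\cdot+ta)+B(\cdot+tb)\big)
  \le-\Sigma^{-1}[Na+(I-N)b],
 \]
 with equality if $a=b$.
\item[(c)] $N$ has a complex eigenvalue $\nu$ with $0\le\re\nu\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrands have Gaussian decay, so we may differentiate under the
integral sign. By the implicit function theorem, the minimizing $\xi$
depends differentiably on $t$. This gives (a).

For (b), let $\Lambda(t,\xi)=\log\int e^{\xi\cdot z-A(z+ta)-B(z+tb)}dz$.
Integration by parts and $\E Z=0$ give $\E[Z\,\nabla(A+B)(Z)^T]=I$. So at
$t=0$ and at the minimizing $\xi$,
\[
 \Lambda_{\xi\xi}=\Sigma,\qquad\Lambda_{t\xi}=-Na-(I-N)b.
\]
The second derivative of $\min_\xi\Lambda$ is
$\Lambda_{tt}-\Sigma^{-1}[\Lambda_{t\xi}]$. By Pr\'ekopa's theorem
\cite{Pre}, $\Lambda$ is concave in $t$. If $a=b$, it is affine in $t$.

For (c), apply \eqref{matrix} to $X=\Sigma^{-1/2}Z$, absorbing the linear
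term of the exponent into $B$. The matrix $S$ is similar to $2N^T-I$. In a
unitary basis in which $S$ is triangular, the diagonal entries of
$\frac12(S+S^T)$ are the numbers $2\re\nu_i-1$, where $\nu_1,\dots,\nu_n$
are the eigenvalues of $N$. Hence $\sum_i(2\re\nu_i-1)^2\le n$, and some
term is at most $1$.
\end{proof}

A \emph{system} is a tuple $\bV=(V_K,V_L,V_1,\dots,V_J,A,B)$ of regular
functions. Writing $z_j=\lambda_jx+(1-\lambda_j)y$, we associate with it
\begin{align*}
 \Delta_\bV(x,y)&=s_2V_K(x)+(1-s_1)V_L(y)
   -\sum_{j=1}^Jw_jV_j(z_j)-w_0\big(A(x)+B(y)\big),\\
 \cD(\bV)&=\sum_{j=1}^Jw_j\cP(V_j)+w_0\cP(A+B)
   -s_2\cP(V_K)-(1-s_1)\cP(V_L).
\end{align*}
The second quantity is defined when the functions inside $\cP$ are uniformly
convex. Since $1+w_0=s_2+(1-s_1)$, it is unchanged when all members of $\bV$
are composed with the same invertible matrix. We identify a tuple $\bQ$ of
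positive semidefinite matrices with the system of the forms $\frac12Q[z]$,
and we write $Q_0=Q_A+Q_B$.

\medskip
\noindent\textit{Step 1: quadratic systems.}
Define $\rho_1<1<\rho_2$ by $\psi'(\log\rho_i)=s_i$, and let
$\kappa=\max\{\rho_2,1/\rho_1\}$. Let $\cC$ be the closed convex cone of all
quadratic systems $\bQ$ such that
\[
 \Delta_\bQ\ge0\qquad\text{and}\qquad
 \kappa^{-4}Q_0\le Q_K,Q_L,Q_1,\dots,Q_J\le\kappa^4Q_0.
\]
Let $\cC^+$ be the part of $\cC$ where $Q_0$ is positive definite. We claim
that
\begin{equation}\label{gauss}
 \cD(\bQ)\ge nc,\qquad\bQ\in\cC^+.
\end{equation}
After a linear change of variables, $Q_L=I$ and
$Q_K=\operatorname{diag}(e^{-2u_i})$. Take $x=e^{u_i}e_i$ and $y=e_i$ in
$\Delta_\bQ\ge0$, and sum over $i$. This gives
\[
 \sum_{j=1}^Jw_j\sum_i(Q_j)_{ii}(\lambda_je^{u_i}+1-\lambda_j)^2
 +w_0\sum_i(Q_0)_{ii}\min\{e^{u_i},1\}^2\le(1+w_0)n.
\]
Now use $\log t\le t-1$ and Hadamard's inequality
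$\det Q\le\prod_iQ_{ii}$. We obtain
\[
 \cD(\bQ)\ge\sum_i\big(\psi(u_i)+w_0\min\{u_i,0\}-s_2u_i\big)
 =\sum_i\big(\psi(u_i)-\max\{s_1u_i,s_2u_i\}\big),
\]
and \eqref{gauss} follows from \eqref{oned}.

We also need some explicit elements of $\cC$. Let $\lambda_0\in[0,1]$. For
$\rho>0$ and $j=0,1,\dots,J$, write $m_j=\lambda_j\rho+1-\lambda_j$. The sum
\[
 \sum_{j=0}^J\frac{w_j\lambda_j\rho}{m_j}
 =\psi'(\log\rho)+\frac{w_0\lambda_0\rho}{m_0}
\]
is at most $s_2$ at $\rho=\rho_1$, and at least $s_2$ at $\rho=\rho_2$. So
we can choose $\rho\in[\rho_1,\rho_2]$ such that
\begin{equation}\label{balance}
 \sum_{j=0}^J\frac{w_j\lambda_j}{m_j}=\frac{s_2}\rho,\qquad
 \sum_{j=0}^J\frac{w_j(1-\lambda_j)}{m_j}=1-s_1;
\end{equation}
the second equation follows from the first. Define a tuple $\bq$ of numbers
by
\begin{equation}\label{q}
 q_K=\frac1{\rho^2},\quad q_L=1,\quad q_j=\frac1{m_j^2}\ \ (j\ge1),\quad
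 q_A=\frac{\lambda_0}{\rho m_0},\quad q_B=\frac{1-\lambda_0}{m_0}.
\end{equation}
By the Cauchy--Schwarz inequality, $q_0:=q_A+q_B\ge1/m_0^2$, and
\[
 H[z_j]\le m_j\Big(\frac{\lambda_j}\rho H[x]+(1-\lambda_j)H[y]\Big)
\]
for every positive semidefinite $H$. Together with \eqref{balance}, this
shows that $\Delta_{\bq H}\ge0$. The numbers $q_K,q_L,q_0,\dots,q_J$ all lie
in $[\kappa^{-2},\kappa^2]$. Hence $\bq H\in\cC$.

In particular, let $\theta=(s_2-\bar\lambda)/w_0\in(0,1)$. For
$\lambda_0=\theta$ we may take $\rho=1$. So the system
$\bI=(I,\dots,I,\theta I,(1-\theta)I)$ belongs to $\cC^+$.

\medskip
\noindent\textit{Step 2: a minimum problem.}
Let $\bV$ be a system with
$\Delta_\bV(x,y)\ge\delta(|x|^2+|y|^2)$ for some $\delta>0$. In this step
and the next we prove that
\begin{equation}\label{functional}
 \cD(\bV+\bQ)\ge nc,\qquad\bQ\in\cC^+.
\end{equation}
For $x,y\in\R^n$ and an $n\times n$ matrix $\Pi$, which may be singular, let
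$\bV^{x,y,\Pi}$ be the system
\[
 V_K(x+\Pi\,\cdot),\quad V_L(y+\Pi\,\cdot),\quad V_j(z_j+\Pi\,\cdot),\quad
 A(x+\Pi\,\cdot),\quad B(y+\Pi\,\cdot).
\]
For $\varepsilon>0$ and $\bQ\in\cC^+$, consider the continuous function
\[
 \Phi(x,y,\Pi,\bQ)=\cD(\bV^{x,y,\Pi}+\bQ)
 +\varepsilon\tr(\Pi Q_0^{-1}\Pi^T).
\]
It does not change when $\Pi$ is replaced by $\Pi G$ and every $Q$ by
$G^TQG$. In minimizing $\Phi$ we may therefore normalize $Q_0=I$, and $\bQ$
then ranges over a compact set.

If $0\le D^2V\le\ell I$, Taylor's formula and the properties of $\cP$ give
\[
 \cP\big(\tfrac12(Q+\ell\Pi^T\Pi)[\cdot]\big)\le
 V(x)+\cP\big(V(x+\Pi\,\cdot)+\tfrac12Q[\cdot]\big)
 \le\cP\big(\tfrac12Q[\cdot]\big).
\]
The same applies to $A(x+\Pi\,\cdot)+B(y+\Pi\,\cdot)$. So, for $Q_0=I$ and a
constant $C$,
\[
 \Phi\ge\Delta_\bV(x,y)+\cD(\bQ)-C\log(1+C\|\Pi\|_{\mathrm{HS}}^2)
 +\varepsilon\|\Pi\|_{\mathrm{HS}}^2.
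\]
Hence $\Phi$ attains its minimum, at a point $(x,y,\Pi,\bQ)$ with $Q_0=I$.

We show in Step 3 that $\Pi=0$ at this point. By \eqref{gauss}, the minimum
is then $\Delta_\bV(x,y)+\cD(\bQ)\ge nc$. Evaluating $\Phi$ at $x=y=0$,
$\Pi=I$ and an arbitrary element of $\cC^+$, and letting $\varepsilon\to0$,
we obtain \eqref{functional}.

\medskip
\noindent\textit{Step 3: the minimum occurs at $\Pi=0$.}
Suppose that $\Pi\ne0$ at the minimum point. Let $\bY=\bV^{x,y,\Pi}+\bQ$,
and denote its last two members by $\hat A$ and $\hat B$. Let
$\Sigma_K,\Sigma_L,\Sigma_1,\dots,\Sigma_J$ be the covariance matrices of
the centered vectors of its other members. Let $Z$ be the centered vector of
$\hat A+\hat B$, let $\Sigma_0$ be its covariance matrix, and put
$N=\E[Z\,\nabla\hat A(Z)^T]$.

We first find $v\in\mathbb C^n$ and $\nu\in\mathbb C$ such that
\begin{equation}\label{eigen}
 v^*N=\nu v^*,\qquad0\le\re\nu\le1,\qquad\Pi v\ne0.
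\end{equation}
Let $E_0$ be the largest $Q_A$-invariant subspace of $\ker\Pi$, and let
$E_1=E_0^\perp\ne\{0\}$. Since $Q_B=I-Q_A$, each of $\hat A$ and $\hat B$ is
the sum of a quadratic form on $E_0$ and a function on $E_1$. The two
components of $Z$ are therefore independent, and $N$ is block diagonal.
Lemma \ref{var}(c), applied in $E_1$, gives a nonzero $v\in E_1+iE_1$ with
the first two properties in \eqref{eigen}.

For the third property, let $u\in\ker\Pi$, and let $P$ be minus the
logarithm of the density of $Z$. Then $\partial_uP(z)=u\cdot z$ up to a
constant, and the constant is zero because $\E\,\partial_uP(Z)=0$ and
$\E Z=0$. Integration by parts gives
\[
 N^Tu=\E[\partial_uP(Z)\,\nabla\hat A(Z)]=\E[D^2\hat A(Z)u]=Q_Au.
\]
If $\Pi v=0$, it follows that $Q_Av=\bar\nu v$. Then $\nu$ is real, and
$\re v$ and $\im v$ span a $Q_A$-invariant subspace of $\ker\Pi$. They would
lie in $E_0$, which is impossible. This proves \eqref{eigen}.

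Take $\lambda_0=\re\nu$, and let $\rho$, $m_j$ and $\bq$ be as in
\eqref{balance} and \eqref{q}. Let $H=\re(vv^*)$, so that
$\tr(H\Sigma)=\Sigma[v]$. For $t\ge0$ we have $\bQ+t\bq H\in\cC^+$, so the
derivative of $\Phi$ in this direction is nonnegative. The last term of
$\Phi$ has derivative $-\varepsilon q_0|\Pi v|^2<0$. By Lemma \ref{var}(a)
and $q_0\ge1/m_0^2$,
\begin{equation}\label{first}
 \sum_{j=0}^Jw_j\frac{\Sigma_j[v]}{m_j^2}
 <s_2\frac{\Sigma_K[v]}{\rho^2}+(1-s_1)\Sigma_L[v].
\end{equation}

Next let $a,b\in\R^n$ and $a_j=\lambda_ja+(1-\lambda_j)b$ for $j\ge1$. Form
$\bY^{a,b}$ from $\bY$ by adding $a,b,a_1,\dots,a_J,a,b$, in this order, to
the arguments of its members. Since $Q[z+a]=Q[z]+Q[a]$ up to a linear
function of $z$,
\[
 \cD(\bY^{a,b})=\cD(\bV^{x+\Pi a,\,y+\Pi b,\,\Pi}+\bQ)+\Delta_\bQ(a,b)
 \ge\cD(\bY).
\]
So $t\mapsto\cD(\bY^{ta,tb})$ has a minimum at $t=0$. Put $a_0=Na+(I-N)b$.
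Lemma \ref{var}(b) applies to every term, with equality for those coming
from a single function, and yields
\begin{equation}\label{second}
 \sum_{j=0}^Jw_j\Sigma_j^{-1}[a_j]
 \le s_2\Sigma_K^{-1}[a]+(1-s_1)\Sigma_L^{-1}[b].
\end{equation}
By adding the inequalities for real and imaginary parts, we extend
\eqref{second} to $a,b\in\mathbb C^n$.

Choose $a=\Sigma_Kv/\rho$ and $b=\Sigma_Lv$. The right sides of
\eqref{first} and \eqref{second} are then equal; call their common value
$T$. By \eqref{eigen},
\[
 \re(v^*a_j)=\frac{\lambda_j}\rho\Sigma_K[v]+(1-\lambda_j)\Sigma_L[v],
 \qquad j=0,1,\dots,J.
\]
Add \eqref{first} and \eqref{second}, and use the inequality
$\Sigma[v]/m^2+\Sigma^{-1}[u]\ge2\re(v^*u)/m$. With \eqref{balance}, we get
\[
 2T>2\sum_{j=0}^J\frac{w_j}{m_j}
 \Big(\frac{\lambda_j}\rho\Sigma_K[v]+(1-\lambda_j)\Sigma_L[v]\Big)=2T.
\]
This contradiction shows that $\Pi=0$, and \eqref{functional} is proved.

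\medskip
\noindent\textit{Step 4: from systems to bodies.}
For a positive integer $i$, let $U_i(z)=\inf_u\{U(u)+i|z-u|^2\}$. These
functions are convex, have Lipschitz gradients, and increase to $U$. For a
convex body $D$, let $W_D$ be the convolution of $U_i+i\dist(\cdot,D)^2$
with a smooth even probability density, the same for all $D$. If the support
of this density is small enough, then $W_D$ is regular and
\[
 0\le W_D-U_i-i\dist(\cdot,D)^2\le1/i.
\]
Moreover,
\[
 W_{M_\lambda}(\lambda x+(1-\lambda)y)\le\lambda W_K(x)+(1-\lambda)W_L(y),
\]
because this holds before the convolution. Take
\[
 \bV=\Big(W_K+\frac{|\cdot|^2}i,\ W_L+\frac{|\cdot|^2}i,\
 W_{M_{\lambda_1}},\dots,W_{M_{\lambda_J}},\ \theta W_K,\
 (1-\theta)W_L\Big).
\]
We have $s_2-w_0\theta=\bar\lambda$ and
$1-s_1-w_0(1-\theta)=1-\bar\lambda$. It follows that
$\Delta_\bV(x,y)\ge(s_2|x|^2+(1-s_1)|y|^2)/i$, and \eqref{functional} gives
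$\cD(\bV+\bI/i)\ge nc$.

We estimate the terms of $\cD(\bV+\bI/i)$ as $i\to\infty$. Restricting the
integral to $K$ shows that the $\cP$-value of the first member is at least
$\log\Psi(K)-O(1/i)=\log\mu(K)-O(1/i)$. The same holds for $L$. In the term
for $M_{\lambda_j}$, use the vector $\xi$ that attains
$\Psi(M_{\lambda_j})$. By dominated convergence, the upper limit of this
$\cP$-value is at most $\log\Psi(M_{\lambda_j})$. In the remaining term use
$\xi=0$. Since $0<\theta<1$, its upper limit is at most $\log\mu(K\cap L)$.
This proves Proposition \ref{key}. \qed

\section{Generalized radii and a further conjecture}

\noindent{\bf The radii, and the case $p=1$.}
Put
\[
 \alpha=\log\frac{\mu(L)}{\mu(K\cap L)}\ge0,\qquad
 \gamma=\log\frac{\mu(K)}{\mu(K\cap L)}\ge0,\qquad
 F(\lambda)=\log\frac{\Psi(M_\lambda)}{\mu(L)}.
\]
For $0<\lambda<1$ and $0<k<n$, let
\[
 g_\lambda(k)=k\log(\lambda e^{-\alpha/k}+1-\lambda)
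 +(n-k)\log(\lambda e^{\gamma/(n-k)}+1-\lambda).
\]
This function of $k$ extends continuously to $[0,n]$: its first term tends
to $0$ as $k\to0$, and its second term tends to $\gamma$ as $k\to n$. With
the notation \eqref{psi}, Legendre duality gives, for all $k\in[0,n]$,
\begin{equation}\label{dual}
 \sum_{j=1}^Jw_jg_{\lambda_j}(k)
 =\max_{0\le s_1\le\bar\lambda\le s_2\le1}
 \big\{s_2\gamma-s_1\alpha-k\psi^*(s_1)-(n-k)\psi^*(s_2)\big\}.
\end{equation}
In particular, each $g_\lambda$ is convex. The expression in braces is
affine in $k$ and concave in $(s_1,s_2)$. By the minimax theorem and
Proposition \ref{key},
\begin{equation}\label{minimax}
 \min_{k\in[0,n]}\sum_{j=1}^Jw_jg_{\lambda_j}(k)
 =\max_{0\le s_1\le\bar\lambda\le s_2\le1}\{s_2\gamma-s_1\alpha+nc\}
 \le\sum_{j=1}^Jw_jF(\lambda_j).
\end{equation}

We claim that a single $k\in[0,n]$ satisfies
\begin{equation}\label{onek}
 g_\lambda(k)\le F(\lambda)\qquad\text{for all }\lambda\in(0,1).
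\end{equation}
Otherwise, by compactness, there are $\lambda_1,\dots,\lambda_J$ with
$\min_k\max_j(g_{\lambda_j}(k)-F(\lambda_j))>0$. The minimax theorem then
provides weights for which \eqref{minimax} fails, after the zero weights are
discarded. This proves the claim.

If $k=n$, let $\lambda\to0$ in \eqref{onek}. The left side tends to
$\gamma$, while $\limsup F(\lambda)\le0$ because $\Psi\le\mu$. So
$\gamma=0$. If $k=0$, letting $\lambda\to1$ gives $\gamma\le\gamma-\alpha$,
so $\alpha=0$. We may thus define
\[
 t_1=e^{-\alpha/k},\qquad t_2=e^{\gamma/(n-k)},
\]
with $0/0$ read as $0$. Then \eqref{radii} holds, and \eqref{onek} says that
\begin{equation}\label{pone}
 \Psi(M_\lambda)\ge(\lambda t_1+1-\lambda)^k(\lambda t_2+1-\lambda)^{n-k}
 \mu(L),\qquad0<\lambda<1.
\end{equation}
Since $\Psi\le\mu$, this gives \eqref{box} for $p=1$. The cases
$\lambda=0,1$ of \eqref{box} are contained in \eqref{radii}.

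\medskip
\noindent{\bf The case $0<p<1$.}
Write $\Psi_0$ for the functional $\Psi$ of Lebesgue measure. Liu, Sun and
Xiong \cite[Sections 1 and 3]{LSX} proved that, in every dimension at least
two,
\begin{equation}\label{lsx}
 \varphi\longmapsto\log\Psi_0([e^\varphi])
 \quad\text{is concave on the space of continuous functions on the sphere.}
\end{equation}
We transfer this to $\mu$ by the standard lifting argument (compare
\cite{Sar}).

\begin{lemma}\label{concave}
The function $\varphi\mapsto\log\Psi([e^\varphi])$ is concave and continuous
on $C(S^{n-1})$.
\end{lemma}

\begin{proof}
Let $D_0=[e^{\varphi_0}]$, $D_1=[e^{\varphi_1}]$ and
$D_s=[e^{(1-s)\varphi_0+s\varphi_1}]$, where $0<s<1$. For large $d$, the set
\[
 \hat D=\{(x,y)\in D\times\R^d:\ |y|\le1-U(x)/d\},\qquad D\in\{D_0,D_1,D_s\},
\]
is a convex body with the origin in its interior.

The body $(1-s)\cdot\hat D_0+_0s\cdot\hat D_1$ is contained in
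$(1-s)\hat D_0+s\hat D_1$, and hence in the convex set
$\{|y|\le1-U(x)/d\}$. Its defining inequalities in the directions $(v,0)$
force $x\in D_s$. So it is contained in $\hat D_s$, and \eqref{lsx} gives
$\Psi_0(\hat D_s)\ge\Psi_0(\hat D_0)^{1-s}\Psi_0(\hat D_1)^s$.

By the symmetry in $y$,
\[
 \Psi_0(\hat D)=|B^d|\min_{\xi\in\R^n}\int_De^{\xi\cdot x}(1-U(x)/d)_+^d\,dx,
\]
where $B^d$ is the unit ball of $\R^d$. As $d\to\infty$, these integrals are
convex functions of $\xi$ converging pointwise to the coercive function
$\int_De^{\xi\cdot x}d\mu$. Their minima therefore converge to $\Psi(D)$,
and concavity follows. The function in the lemma is also finite and
monotone. So it is locally bounded, and hence continuous.
\end{proof}

For $0<p<1$ and $z>0$, Stieltjes inversion gives the classical formula
\[
 \frac{z^p}{1+z^p}=\int_0^\infty\frac z{z+s}\,d\omega(s),\qquad
 d\omega(s)=\frac{\sin\pi p}\pi\,
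 \frac{s^{p-1}\,ds}{1+2s^p\cos\pi p+s^{2p}},
\]
where $\omega$ is a probability measure. Fix $0<\lambda<1$, put
$\beta=(\lambda/(1-\lambda))^{1/p}$, and let $\sigma$ be the image of
$\omega$ under $s\mapsto\beta/(\beta+s)$. Then, for every $t>0$,
\begin{equation}\label{mix}
 \frac1p\log(\lambda t^p+1-\lambda)
 =\int_0^1\log(\tau t+1-\tau)\,d\sigma(\tau).
\end{equation}
Indeed, both sides vanish at $t=1$, and their derivatives in $\log t$ agree,
by the previous formula with $z=\beta t$.

Taking $t=h_K/h_L$ in \eqref{mix}, we see that
$\lambda\cdot K+_p(1-\lambda)\cdot L$ is the Wulff shape of
$\exp\int\log h_{M_\tau}\,d\sigma(\tau)$. By Lemma \ref{concave} and
Jensen's inequality,
\[
 \log\mu\big(\lambda\cdot K+_p(1-\lambda)\cdot L\big)
 \ge\int_0^1\log\Psi(M_\tau)\,d\sigma(\tau).
\]
Now insert \eqref{pone}, and use \eqref{mix} at $t=t_1$ and $t=t_2$. This
proves \eqref{box}, and with it Theorem \ref{main}. \qed

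\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
H\"older's inequality and \eqref{radii} give
\[
 (t_1^p+1)^{\frac kn}(1+t_2^p)^{1-\frac kn}
 \ge t_1^{\frac{pk}n}+t_2^{\frac{p(n-k)}n}
 =\Big(\frac{\mu(K\cap L)}{\mu(L)}\Big)^{\frac pn}
 +\Big(\frac{\mu(K)}{\mu(K\cap L)}\Big)^{\frac pn}.
\]
So \eqref{box} with $\lambda=\frac12$ implies \eqref{Lp}. Pairing the terms
in the other order, in \eqref{box} with $p=1$, gives \eqref{gz} for every
$\lambda$.

If $t_1t_2=1$, equality holds in H\"older's inequality. The
$L_p$-combination of the two boxes lies in the box whose sides are the
$p$-means of their sides. Hence equality holds in \eqref{Lp} for these
boxes.

The function $m\mapsto m^{1/n}+(\mu(K)\mu(L)/m)^{1/n}$ is decreasing for
$m\le\sqrt{\mu(K)\mu(L)}$. For volume, translate the centroids to the origin
and use $|K\cap L|\le M\le\sqrt{|K||L|}$. In general, use
$\mu(K\cap L)\le\min\{\mu(K),\mu(L)\}$. This proves the first item. The
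second holds because the $L_p$-combinations decrease to the logarithmic one
as $p\to0$.

For the third item we have $\alpha=\gamma$, and \eqref{Lp} gives
\[
 1+\frac{p^2\alpha^2}{2n^2}\le\cosh\frac{p\alpha}n
 \le(1+\varepsilon)^{\frac pn}\le1+\frac{p\varepsilon}n.
\]
Since $\mu(K\triangle L)=2(1-e^{-\alpha})\mu(K)\le2\alpha\mu(K)$, this
proves \eqref{stab}. The boxes with $k=n/2$ and $t_2=1/t_1\to1$ show that
the constant is optimal. \qed

\medskip
\noindent{\bf Comparison with the radii of Xi.}
Let $\mu$ be volume and $p=1$. Equality holds in \eqref{box} at $\lambda=0$
and at $\lambda=1$. Comparing derivatives at these points, we obtain
\[
 nV(K,L,\dots,L)\ge\big(kt_1+(n-k)t_2\big)|L|,\qquad
 nV(K,\dots,K,L)\ge\Big(\frac k{t_1}+\frac{n-k}{t_2}\Big)|K|.
\]
For $n=2$ and $k=1$, this is Bonnesen's inequality at the radius $t_1$. For
$n=3$ and integer $k$, these are the two inequalities by which generalized
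radii are defined in \cite[Section 3]{Xi}. Our radii satisfy them with real
multiplicities, and they also determine $|K\cap L|$.

\medskip
Theorem \ref{main} uses the intersection of $K$ with only one dilate of $L$.
We expect that all dilates can be used together.

\medskip
\noindent{\bf Conjecture.}
For origin-symmetric convex bodies $K,L\subset\R^n$,
\[
 \log|K+L|+\int_0^\infty\log|K\cap tL|\,\frac{dt}{(1+t)^2}
 \ge\log|K|+\log|L|.
\]

Equality holds for all pairs of origin-symmetric boxes with parallel sides,
however many different ratios their sides have. The proof in Section 2 does
not reach this statement. Each intersection brings its own matrix $N$, and
these matrices need not have a common eigenvector. We also leave open the
range $p<0$ of the planar theorem in \cite{Xi}, and the conjecture in $\R^3$
formulated there.

\vskip 15pt
\noindent\textbf{Disclosure.}
The closest earlier work is \cite{LLSY}, which also passes through an
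inequality for log-concave functions. From it we take the estimate
\eqref{matrix}, the functional $\cP$, and the idea of combining its first
variation under convex perturbations with its second variation under
translations, using complex test vectors. Parts (a) and (b) of Lemma
\ref{var} are variants of formulas found there. That paper constructs
extremizers and determines their structure. We use instead the
finite-dimensional problem of Steps 2 and 3, which handles a general measure
and any number of Minkowski combinations together. The idea of generalized
radii is due to Xi \cite{Xi}. That Dar's inequality yields stability
estimates was observed for volume by Segal \cite{Segal}.

\end{document}
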